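# Quantum quenches of a propagating fluid of light at arbitrary interaction strength: Exact high-intensity theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Starting from the many-body Hamiltonian of paraxial light, we determine the statistics of a bright coherent beam transmitted by a Kerr slab with a smooth finite-range response, without assuming weak photon-photon interactions. We prove that, as the number $\rho$ of photons per interaction volume grows, the field reduces to $\sqrt\rho$ times the exponential of an explicit phase operator with Gaussian statistics. The error bounds do not depend on the size of the system. The intensity correlations keep their Bogoliubov form at any coupling, but the far field does not: A finite fraction of the photons leaves the incident mode, the dark fringes are filled, and the correlation between opposite wavevectors is reduced. All three effects are obtained in closed form.

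## I. Introduction

Light propagating in a transparent nonlinear medium behaves as an isolated gas of interacting bosons, with the propagation distance acting as time [1]. Larré and Carusotto [2] formulated the three-dimensional quantum theory of this fluid and pointed out that the faces of a Kerr slab realize two quenches of the interaction. Linearizing the field around the incident wave, they predicted oscillating intensity correlations, a far field with perfectly dark fringes, and a complete correlation between opposite wavevectors. The intensity oscillations have since been observed [3]. Strong interactions were left as an open problem.

Later work has relaxed the linearization in several ways. The modulus-phase Bogoliubov theory [4] gives the first-order coherence of a weakly interacting fluid as an exponential of its phase fluctuations [5,6], and the resulting prethermal correlations have been seen with light seeded by classical noise [7]. Phonon collisions have been added through kinetic equations [8], and large depletions through self-consistent quadratic Hamiltonians [9]. These approximations come without error bounds. Exact solutions at any coupling exist for Kerr media without diffraction or dispersion [10], which support no sound.

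Rigorous derivations at high density $\rho$ mostly take a coupling of order $1/\rho$, for which the depleted fraction tends to zero. In that regime, the Bogoliubov dynamics was derived for volumes small compared to $\rho^{1/3}$ [11]. The thermodynamic limit was reached recently for the mean field [12], but not for its fluctuations.

Here we solve the quench at high intensity for a coupling that is *fixed and arbitrarily large*, uniformly in the volume. The depleted fraction can then be arbitrarily close to one, so no expansion around a condensate is possible. Our first-order coherence has the exponential form proposed at weak coupling in Refs. [4–6]. What is new, to our knowledge, is its derivation from the full Hamiltonian at any coupling, the operator relation behind it, and the strong-coupling counterparts of all three predictions of Ref. [2].

The method draws on three older ideas: collective density variables [13], the action of exponentiated currents as flows [14], and the use of energy conservation to control nonlinear terms in quasineutral limits [15]. The last of these has served to derive macroscopic flows, whereas we need to resolve the shot noise.

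Section II presents the model. In Sec. III we bound the nonlinear terms and obtain the statistics of the intensity and the current. The phase operator is constructed in Sec. IV and applied to the transmitted light in Sec. V. We conclude in Sec. VI.

## II. Quantum model

### A. Physical situation

We use the mapping of Ref. [2], in which the propagation coordinate is a time $\tau$ and the physical time is a third spatial coordinate. For anomalous dispersion, a Galilean transformation and a rescaling of this coordinate leave a single positive mass $m$. We treat $d=3$ together with the guided geometries $d=1,2$.

In three dimensions, a repulsive potential ceases to scatter when its range tends to zero. A theory at strong coupling must therefore keep a finite range $r_0$. In units where $\hbar=m=r_0=1$, and with $n=\psi^\dagger\psi$, the Hamiltonian is

$$H=\frac12\int\nabla\psi^\dagger\cdot\nabla\psi+\frac g2\iint v(\mathbf r-\mathbf r')\,{:}[n(\mathbf r)-\rho][n(\mathbf r')-\rho]{:}\,.\tag{1}$$

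Subtracting $\rho$ only removes the mean Kerr phase. We take $g>0$ and a real, even Schwartz function $v$ whose Fourier transform obeys $\tilde v(\mathbf q)>0$ and $\tilde v(0)=1$. A Gaussian is an example. A negative value of $\tilde v$ would make a sufficiently bright beam modulationally unstable.

The fluid occupies a periodic box of side $L\ge1$. Functions on $\mathbb R^d$ are periodized, and we write $n(f)=\int fn$, and similarly for other fields. The incident state is coherent, $\psi(\mathbf r)\Psi_0=\sqrt\rho\,\Psi_0$. With antireflection-coated faces, the state leaving the slab is $\Psi=e^{-iH\tau}\Psi_0$. It is translation invariant, and $\langle\cdot\rangle$ denotes its averages. We set

$$\epsilon=\rho^{-1/2},\qquad c=\sqrt{g\rho},\qquad s=c\tau,\tag{2}$$

so that $c$ is the speed of sound, $1/c$ the healing length, and $s$ the distance traveled by sound.

We assume $\rho\ge1$ and $c\ge c_0$ for some fixed $c_0>0$. The letter $C$ denotes constants depending only on $v$, $d$, and $c_0$. Test functions are Schwartz functions or finite sums of their translates. The letter $P$ denotes a polynomial bound in $s$ and in finitely many of their Schwartz seminorms and, from Sec. IV on, in $g$. *It does not depend on $\rho$, on $L$, or on the translations.*

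In each $N$-photon sector, $\Psi$ is smooth, with Sobolev norms growing at most polynomially in $N$. The sector weights are Poissonian, so the differentiations performed below are legitimate.

### B. Exact equations of motion

We introduce the normalized intensity fluctuation, current, and kinetic stress,

$$\phi=\epsilon(n-\rho),\qquad\mathbf J=\frac\epsilon c\,\mathrm{Im}(\psi^\dagger\nabla\psi),\qquad T_{ij}=\frac{\mathrm{Re}(\partial_i\psi^\dagger\partial_j\psi)}{c^2}.\tag{3}$$

Let $\mathsf DO=\partial_sO+(i/c)[H,O]$, so that $d\langle O\rangle/ds=\langle\mathsf DO\rangle$. Since $\nabla v(0)=0$, the balance of photon number and momentum reads

$$\mathsf D\phi=-\nabla\cdot\mathbf J,\qquad\mathsf D\mathbf J=-\nabla K\phi-\epsilon\,(\nabla\cdot T+\phi\,\nabla v*\phi),\tag{4}$$

where $K\phi=v*\phi-\nabla^2\phi/(4c^2)$.

The energy $\langle H\rangle$ vanishes initially and is conserved. Undoing the normal order in Eq. (1) gives

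$$\langle\mathrm{tr}\,T\rangle+\langle\phi\,v*\phi\rangle=v_L(0)\le C,\tag{5}$$

where $v_L$ is the periodized potential. Both terms on the left are nonnegative, and the bound involves neither $g$ nor $\rho$.

For real test functions, define $X(f,\mathbf a)=\phi(f)+\mathbf J(\mathbf a)$. Equations (4) become

$$\begin{aligned}\mathsf DX(f,\mathbf a)&=X(\partial_sf+K\nabla\cdot\mathbf a,\ \partial_s\mathbf a+\nabla f)+\epsilon R(\mathbf a),\\R(\mathbf a)&=\int\big(T_{ij}\,\partial_ja_i-\phi\,\mathbf a\cdot\nabla v*\phi\big).\end{aligned}\tag{6}$$

## III. Fluctuations of the intensity and the current

This section and the next contain the estimates. A reader mainly interested in their optical consequences needs only Eqs. (15) and (21)–(24) before turning to Sec. V.

### A. Local energy bound

Let $G$ be the kernel of $(1-\nabla^2)^{-2}$. It equals $(1+r)e^{-r}/4$, $rK_1(r)/(4\pi)$, and $e^{-r}/(8\pi)$ for $d=1,2,3$, with $K_1$ the modified Bessel function. It is positive and bounded, has unit integral, and obeys $|\nabla G|\le G$. With $u=G*\phi$, $w(\mathbf r)=(1+r^2)^{-2}$, and $\bar w=\int w$, define

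$$Q=1+\int w\,(\mathrm{tr}\,T+u^2),\qquad\nu=\frac{n(w)}\rho=\bar w+\epsilon\,\phi(w).\tag{7}$$

As quadratic forms,

$$\phi(f)^2,\ \pm\mathbf J(\mathbf a),\ \pm R(\mathbf a)\le PQ,\qquad(\nu-\bar w)^2\le C\epsilon^2Q.\tag{8}$$

Indeed, substituting $\phi=(1-\nabla^2)^2u$, integrating by parts, and using the Cauchy-Schwarz inequality gives the bounds on $\phi(f)^2$ and on $\nu$. The same substitution turns the second term of $R$ into $\iint B(\mathbf r,\mathbf r')u(\mathbf r)u(\mathbf r')$, with $|B|\le Pw(\mathbf r)w(\mathbf r')$. The first term of $R$ is bounded by $P\int w\,\mathrm{tr}\,T$, and $\mathbf J(\mathbf a)$ by $P(\nu+\int w\,\mathrm{tr}\,T)$.

Writing $\|\Phi\|_Q^2=\langle\Phi|Q\Phi\rangle$, we thus have $|\langle\Phi|R\Phi'\rangle|\le P\|\Phi\|_Q\|\Phi'\|_Q$. For sums of translates, $Q$ is replaced with the sum of its translates.

We now bound $\langle u^2\rangle$. Equation (5) is not enough, because $\tilde v$ decays faster than $\tilde G^2$. Let $M=n(G)$ and $Y=\sqrt{M+\rho}-\sqrt{2\rho}$, seen as functions of the photon positions $\mathbf r_k$. Since $|\nabla_kY|\le G(\mathbf r_k)/(2\sqrt{M+\rho})$,

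$$\frac{d\langle Y^2\rangle}{ds}=\frac2c\sum_k\mathrm{Im}\langle\Psi|Y\nabla_kY\cdot\nabla_k\Psi\rangle\le\langle Y^2\rangle^{1/2}\langle\mathrm{tr}\,T\rangle^{1/2}.\tag{9}$$

Initially $\langle Y^2\rangle\le\langle u^2\rangle\le C$. Hence $\langle Y^2\rangle\le C(1+s)^2$.

To handle large values of $M$, choose a Schwartz function $\eta\ge0$ of unit integral with $\tilde\eta$ compactly supported, and put $u'=\phi(G*\eta)$. Since $|\tilde G\tilde\eta|^2\le C\tilde v$, Eq. (5) and translation invariance give $\langle u'^2\rangle\le C$. Moreover, $|\nabla G|\le G$ implies $G\le\kappa\,G*\eta$ for a constant $\kappa\ge1$, so $M\le\kappa(\rho+\sqrt\rho\,u')$.

Where $M>2\kappa\rho$, this yields $0<u(0)<2\kappa u'$. Elsewhere, $|u(0)|\le C|Y|$. Therefore

$$\langle u^2\rangle+\|\Psi\|_Q^2\le C(1+s)^2.\tag{10}$$

### B. Action of the exponentiated fields

Up to the constant $-\sqrt\rho\int f$, the operator $X(f,\mathbf a)$ is the sum over the photons of a one-body operator $A$. This operator is of first order and can be exponentiated:

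$$A=\epsilon\Big[f+\frac{\mathbf a\cdot\mathbf p+\mathbf p\cdot\mathbf a}{2c}\Big],\qquad(e^{i\alpha A}h)(\mathbf r)=b_\alpha(\mathbf r)\,h[\mathbf F_\alpha(\mathbf r)].\tag{11}$$

Here $\mathbf p=-i\nabla$, $\mathbf F_\alpha$ is the flow of $\epsilon\mathbf a/c$, and

$$b_\alpha=(\det\nabla\mathbf F_\alpha)^{1/2}\exp\Big(i\epsilon\int_0^\alpha d\beta\,f\circ\mathbf F_\beta\Big).$$

Our final estimates are trivial unless $\epsilon P$ is small, so we assume that it is. For $|\alpha|\le1$, the quantities $\mathbf F_\alpha-\mathbf r$, $\nabla\mathbf F_\alpha-1$, $b_\alpha-1$, and $\nabla b_\alpha$ are then uniformly bounded by $\epsilon P$.

Conjugation by $e^{i\alpha X}$ thus displaces each photon by at most $\epsilon P$. It changes $\nu$ by a bounded factor, and $u$ by at most $\epsilon^2P\,G*n=P(1+\epsilon u)$. By the chain rule, it maps $\int w\,\mathrm{tr}\,T$ to a form bounded by $C\int w\,\mathrm{tr}\,T+P\nu$. Consequently, wherever $Q$ is centered,

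$$\|e^{i\alpha X}\Phi\|_Q\le P\,\|\Phi\|_Q.\tag{12}$$

### C. Gaussian statistics

Given $(f,\mathbf a)$ at the exit face, we propagate them backward according to $\partial_sf=-K\nabla\cdot\mathbf a$ and $\partial_s\mathbf a=-\nabla f$. With $\Omega^2=q^2\tilde v+q^4/(4c^2)$ acting as a Fourier multiplier, their values at the entrance are given by

$$f_0=\cos(\Omega s)f+\frac{\sin\Omega s}\Omega K\nabla\cdot\mathbf a,\qquad\nabla\cdot\mathbf a_0=\cos(\Omega s)\nabla\cdot\mathbf a+\frac{\sin\Omega s}\Omega\nabla^2f.\tag{13}$$

These multipliers are entire functions of $\Omega^2$, whose derivatives on $\Omega^2\ge0$ are bounded by powers of $1+s$. The vector $\mathbf a$ follows by integrating $\nabla f$ in time. The Schwartz seminorms therefore grow at most polynomially.

By Eq. (6), this choice gives $\mathsf DX=\epsilon R$. We insert it into Duhamel's formula,

$$\mathsf De^{iX}=i\int_0^1d\alpha\;e^{i\alpha X}(\mathsf DX)\,e^{i(1-\alpha)X}.\tag{14}$$

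Equations (8), (10), and (12) show that $|d\langle e^{iX}\rangle/ds|\le\epsilon P$.

In the incident coherent state, with $1$ denoting the constant function,

$$\langle e^{iX}\rangle=\exp\Big[-i\sqrt\rho\int f_0+\rho\,\langle1|(e^{iA}-1)1\rangle\Big].$$

We expand $e^{iA}$ to second order, using $A1=\epsilon[f_0-i\nabla\cdot\mathbf a_0/(2c)]$. The first-order term cancels the phase, and the remainder is at most $\rho\|A1\|\|A^21\|/6\le\epsilon P$. We obtain, with $L^2$ norms on the box,

$$\Big|\langle e^{iX(f,\mathbf a)}\rangle-\exp\Big(-\frac{\|f_0\|^2}2-\frac{\|\nabla\cdot\mathbf a_0\|^2}{8c^2}\Big)\Big|\le\frac P{\sqrt\rho}.\tag{15}$$

At given $s$, this bound is uniform in the volume and in all couplings $g\ge c_0^2/\rho$. The power of $\rho$ is optimal, since the incident shot noise already has the third cumulant $\epsilon\int f^3$.

For $\mathbf a=0$, the Gaussian in Eq. (15) has the spectrum

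$$S_{\rm B}(\mathbf q)=1-\Big(1-\frac{q^4}{4c^2\Omega^2}\Big)\sin^2(\Omega s).\tag{16}$$

When the range is much shorter than the healing length, one may set $\tilde v=1$, and this is the spectrum found in Ref. [2].

## IV. Quantum phase of the optical field

### A. Phase operator

The Kerr phase is the time integral of $-\sqrt g\,v*\phi$. Equations (4) allow us to reconstruct it from the intensity and the current at the final time. We define

$$\Theta(\mathbf r)=\sqrt g\,X\Big(-\frac{\sin\Omega s}\Omega v,\ \frac{1-\cos\Omega s}{\Omega^2}\nabla v\Big),\tag{17}$$

with both test functions centered at $\mathbf r$. This self-adjoint operator vanishes at $s=0$. Calling $\mathbf a$ the second test function, Eq. (6) gives

$$\mathsf D\Theta(\mathbf r)=-\sqrt g\,(v*\phi)(\mathbf r)+\epsilon\sqrt g\,R(\mathbf a).\tag{18}$$

Since $\sqrt g/c=\epsilon$, the unitary operator $U=e^{i\Theta(\mathbf r)}$ displaces the photons by at most $\epsilon^2P$.

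### B. Comparison with the field operator

We compare the unit vectors $\Psi_{\mathbf r}=\epsilon\psi(\mathbf r)\Psi$ and $U\Psi$, with $w$, $\nu$, and $Q$ centered at $\mathbf r$. Let $0\le\chi\le1$ be a smooth function of $\nu$, equal to one for $\nu\le\bar w+1$ and to zero for $\nu\ge\bar w+2$.

We first need the local energy of $\chi\Psi_{\mathbf r}$. By translation invariance, $\|\chi\Psi_{\mathbf r}\|_Q^2$ equals its integral over $\mathbf r$ in a unit cube. In first quantization, this integral is $\epsilon^2$ times a sum over the photons $k$ lying in the cube, with $\chi$ and $Q$ centered at $\mathbf r_k$ and acting on the other photons.

On the support of $\chi$, the cube contains at most $C\rho$ photons, so the number of terms is compensated by $\epsilon^2$. Restoring photon $k$ changes $u$ by at most $C$ and adds a positive kinetic term. Moving the center from $\mathbf r_k$ to the origin changes $w$ by a bounded factor. The gradients acting on $\chi$ contribute at most $C\epsilon^2/c^2$. Hence

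$$\|\chi\Psi_{\mathbf r}\|_Q\le C\,\|\Psi\|_Q.\tag{19}$$

Now consider $I=\langle\chi U\Psi|\Psi_{\mathbf r}\rangle$. Commuting $\psi$ with $H$ gives

$$i\partial_s\Psi_{\mathbf r}=\Big[\frac Hc-\frac{\nabla_{\mathbf r}^2}{2c}+\sqrt g\,(v*\phi)(\mathbf r)\Big]\Psi_{\mathbf r}.$$

Because $\langle\chi U\Psi|\nabla_{\mathbf r}\Psi_{\mathbf r}\rangle$ does not depend on $\mathbf r$, one gradient can be moved to the left, and

$$\begin{aligned}\frac{dI}{ds}={}&\langle(\mathsf D\chi)U\Psi|\Psi_{\mathbf r}\rangle+\big\langle[\mathsf DU+i\sqrt g\,(v*\phi)U]\Psi\,\big|\,\chi\Psi_{\mathbf r}\big\rangle\\&-\frac i{2c}\langle\nabla_{\mathbf r}(\chi U)\Psi|\nabla_{\mathbf r}\Psi_{\mathbf r}\rangle.\end{aligned}\tag{20}$$

Each of these three terms is bounded by $\epsilon P$.

*First term.* We have $\mathsf D\chi=-(i/c)\sum_k(\nabla_k\chi\cdot\nabla_k+\frac12\nabla_k^2\chi)$. Both derivatives of $\chi$ are bounded by $C\epsilon^2w(\mathbf r_k)$ and vanish unless $1\le\nu-\bar w\le2$. The Cauchy-Schwarz inequality over $k$ and Eq. (8) give

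$$\|(\mathsf D\chi)\Phi\|\le C\epsilon\|\Phi\|_Q+C\|(\nu-\bar w)\Phi\|\le C\epsilon\|\Phi\|_Q.$$

We take $\Phi=U\Psi$ and use Eqs. (10) and (12).

*Second term.* We insert Eq. (18) into Eq. (14). The contribution of $R$ is at most $\epsilon P\|\Psi\|_Q\|\chi\Psi_{\mathbf r}\|_Q\le\epsilon P$, by Eq. (19). What remains involves

$$e^{i\alpha\Theta}(v*\phi)e^{-i\alpha\Theta}-v*\phi.$$

The displacements being at most $\epsilon^2P$, this multiplication operator is bounded by $\epsilon^3P\,n(w)=\epsilon P\nu$. It acts together with $\chi$, and $\chi\nu\le C$.

*Third term.* Equation (5) gives $\|\nabla_{\mathbf r}\Psi_{\mathbf r}\|\le C\epsilon c$, and $|\nabla_{\mathbf r}\chi|\le C$. It remains to show that $\|\chi(\nabla_{\mathbf r}U)\Psi\|\le P$. We use Eq. (14) with $\nabla_{\mathbf r}$ in place of $\mathsf D$. Each component of $\nabla_{\mathbf r}\Theta$ has the form

$$X(f',\mathbf a')=\phi(f')-\frac i{2c}\phi(\nabla\cdot\mathbf a')+\frac\epsilon c\sum_k\mathbf a'(\mathbf r_k)\cdot\mathbf p_k.$$

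Moved through $e^{i\alpha\Theta}$, the factor $\chi$ still enforces $\nu\le C$. On that set, the Cauchy-Schwarz inequality over $k$ and Eq. (8) bound the norm of $X(f',\mathbf a')\Phi$ by $P\|\Phi\|_Q$. Equations (10) and (12) complete the estimate.

Finally, $\|(1-\chi)U\Psi\|\le\|(\nu-\bar w)U\Psi\|\le\epsilon P$, so the cutoff can be removed at both ends of the evolution. Without it, the overlap is initially one. We arrive at our central result,

$$\boxed{\ \Big\|\Big[\frac{\psi(\mathbf r)}{\sqrt\rho}-e^{i\Theta(\mathbf r)}\Big]\Psi\Big\|^2\le\frac P{\sqrt\rho}\ }\tag{21}$$

It holds for every size of the box, and $\Theta$ need not be small.

### C. Statistics of the field

The operators $X=X(f,\mathbf a)$ and $X'=X(f',\mathbf a')$ obey

$$[X,X']=\frac ic\big[\epsilon^2n(\mathbf a'\cdot\nabla f-\mathbf a\cdot\nabla f')-\epsilon\,\mathbf J(\mathbf a\cdot\nabla\mathbf a'-\mathbf a'\cdot\nabla\mathbf a)\big].$$

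For sums of phases (17), the prefactor becomes $g/c=\epsilon\sqrt g$, so that $\pm i[X,X']\le\epsilon PQ$. We use this bound in the identity

$$e^{iX}e^{iX'}-e^{i(X+X')}=-\int_0^1\!d\alpha\int_0^\alpha\!d\beta\;e^{i\alpha X}e^{i\beta X'}[X,X']\,e^{i(\alpha-\beta)X'}e^{i(1-\alpha)(X+X')}.$$

By Eqs. (10) and (12), the exponentials in $\langle\prod_je^{\pm i\Theta(\mathbf r_j)}\rangle$ can be merged at a cost $\epsilon P$, after which Eq. (15) applies.

For the test functions of Eq. (17), Eq. (13) gives

$$f_0=-\frac{\sin\Omega s}\Omega v,\qquad\nabla\cdot\mathbf a_0=-\frac{1-\cos\Omega s}{\Omega^2}\nabla^2v.$$

The second contributes at most $gP/c^2=\epsilon^2P$ to the variance. Replacing $\Omega$ with $\omega=q\sqrt{\tilde v}$ costs the same amount. For any fixed number of points, therefore,

$$\Big\langle\prod_je^{\pm i\Theta(\mathbf r_j)}\Big\rangle=\mathbb E\prod_je^{\pm i\theta(\mathbf r_j)}+O(\epsilon P),\tag{22}$$

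where $\theta$ is a centered classical Gaussian field with the (periodized) covariance

$$\Gamma(\mathbf r)=\int\frac{d\mathbf q}{(2\pi)^d}e^{i\mathbf q\cdot\mathbf r}\,\tilde\Gamma(\mathbf q),\qquad\tilde\Gamma(\mathbf q)=g\,\tilde v(\mathbf q)\frac{\sin^2(\omega s)}{q^2}.\tag{23}$$

The far-field correlations require two annihilation operators. For fixed complex Schwartz functions $h$ and $h'$, let $\psi_h=\epsilon\int h^*\psi$ and $Z_h=\int h^*e^{i\Theta}$. Removing a photon lowers $\nu$. Hence $\psi_h^\dagger O\psi_h\le P\nu O$ for any nonnegative, nondecreasing function $O$ of $\nu$.

We use this with $O=1$ and with $O_+=\max(\nu-\bar w-1,0)$, which obeys $(1+\nu)O_+\le C\epsilon^2Q$. For $\Xi=(\psi_{h'}-Z_{h'})\Psi$,

$$\|\psi_h\Xi\|^2\le P\|\Xi\|^2+P\langle\Xi|O_+\Xi\rangle\le\epsilon P.$$

Here Eq. (21) bounds the first term. The second is bounded on the two parts of $\Xi$ separately, by Eqs. (10) and (12).

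Moreover, by Eq. (11), commuting $\psi_h$ through $e^{i\Theta}$ changes $h$ by at most $\epsilon Pw$. Applying Eq. (21) once more gives

$$\|(\psi_h\psi_{h'}-Z_{h'}Z_h)\Psi\|^2\le\epsilon P.\tag{24}$$

All normally ordered moments with at most two factors $\psi_h^\dagger$ and two factors $\psi_h$ thus agree with those of the classical field $e^{i\theta}$, up to $O(\rho^{-1/4}P)$. The error vanishes even if $g$ and $s$ grow as a sufficiently small power of $\rho$.

## V. Response to the quantum quenches

We now fix $g$ and $s>0$ and let $L$ and $\rho$ tend to infinity. Since the bounds are uniform, the thermodynamic limit may be taken first.

### A. Correlations in position space

Equations (21) and (22) give the first-order coherence, uniformly in $\mathbf r$. Its average over the box is the fraction $f_{\rm c}$ of photons left in the incident mode:

$$\frac{\langle\psi^\dagger(\mathbf r)\psi(0)\rangle}\rho\to g^{(1)}(\mathbf r)=e^{\Gamma(\mathbf r)-\Gamma(0)},\qquad f_{\rm c}=e^{-\Gamma(0)}.\tag{25}$$

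The linearized theory gives $f_{\rm c}=1-\Gamma(0)$, which becomes negative at large $g$.

No state that is Gaussian in $\psi$ reproduces these statistics, even if it is determined self-consistently. Applied to the first two moments of $e^{i\theta}$, Wick's theorem would give $\mathbb E|e^{i\theta}|^4=1+(1-f_{\rm c}^2)^2$ instead of one.

Suppose that $\nabla\omega\ne0$ almost everywhere, as for a Gaussian potential. For a thick slab, $s\to\infty$, the Riemann-Lebesgue lemma replaces $\sin^2(\omega s)$ with $1/2$:

$$g^{(1)}(\mathbf r)\to\exp\Big[-\frac g2\int\frac{d\mathbf q}{(2\pi)^d}\,\tilde v(\mathbf q)\frac{1-\cos(\mathbf q\cdot\mathbf r)}{q^2}\Big].\tag{26}$$

At large distance, this decays as $e^{-gr/4}$ for $d=1$, which is the prethermal behavior predicted at weak coupling in Ref. [5]. For $d=2$ it decays as $r^{-g/(4\pi)}$. When $g>\pi$, this exponent exceeds the largest value, $1/4$, allowed in an equilibrium superfluid [16]. For $d=3$, restoring the units and writing $V$ for the pair potential,

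$$f_{\rm c}\to\exp\Big[-\frac m{8\pi\hbar^2}\int d\mathbf r\,\frac{V(\mathbf r)}r\Big].\tag{27}$$

This plateau does not depend on the intensity. For $V=V_0e^{-r^2/(2r_0^2)}$, it equals $\exp[-mV_0r_0^2/(2\hbar^2)]$ for every $V_0>0$.

We turn to $g^{(2)}(\mathbf r)=\langle{:}n(\mathbf r)n(0){:}\rangle/\rho^2-1$. Equation (15) gives convergence in distribution, which does not by itself control second moments. Energy conservation supplies the missing step.

Let $\sigma$ be the even spectral measure defined by $\langle\phi(f)^2\rangle=\int|\tilde f|^2d\sigma$. We apply $y^2\ge2[1-\cos(\lambda y)]/\lambda^2$ to $\phi(f)$ and to each component of the photon momentum. Using Eqs. (15) and (25) and then letting $\lambda\to0$, we find

$$\begin{aligned}\liminf\int W\,d\sigma&\ge\int\frac{d\mathbf q}{(2\pi)^d}\,W\cos^2(\omega s),\\\liminf\,\langle\mathrm{tr}\,T\rangle&\ge\int\frac{d\mathbf q}{(2\pi)^d}\,\tilde v\sin^2(\omega s).\end{aligned}\tag{28}$$

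The first line holds for $W=|\tilde f|^2$ and, by approximation from below, for every continuous even $W\ge0$.

For $W=\tilde v$, the two lower bounds add up to $v(0)$, which is all the energy allowed by Eq. (5). Both are therefore limits. Applying the first line to $W$ and to $\tilde v-W$ then proves convergence whenever $0\le W\le\tilde v$, and hence for every compactly supported $W$. The bound $\int(1+q^2)^{-4}d\sigma=\langle u^2\rangle\le P$ extends it to rapidly decaying $W$. As a distribution,

$$\rho\,g^{(2)}(\mathbf r)\to-\int\frac{d\mathbf q}{(2\pi)^d}\,e^{i\mathbf q\cdot\mathbf r}\sin^2(\omega s).\tag{29}$$

This is the $c\to\infty$ form of the Bogoliubov prediction (16). It carries no factor $f_{\rm c}$: The intensity oscillations keep their full contrast even when the incident mode is almost empty.

### B. Correlations in momentum space

The momentum distribution $N(\mathbf q)$ is conserved behind the slab. By Eq. (25), $N(\mathbf q)/\rho$ converges weakly to

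$$(2\pi)^df_{\rm c}\,\delta(\mathbf q)+N_{\rm o}(\mathbf q)+N_{\rm e}(\mathbf q),\qquad N_{\rm o,e}=f_{\rm c}\sum_{\substack{k\ge1\\k\ \text{odd, even}}}\frac{\tilde\Gamma^{*k}}{k!},\tag{30}$$

where the convolution powers are taken with the measure $d\mathbf q/(2\pi)^d$.

The Bogoliubov distribution of Ref. [2], written for our potential, is $g\rho\,\tilde v^2\sin^2(\Omega s)/\Omega^2$. Divided by $\rho$, it tends to $\tilde\Gamma$. It is thus the first order in $g$ of Eq. (30) at $\mathbf q\ne0$, and the $k$th term describes a photon that has received $k$ momentum kicks.

The function $\tilde\Gamma$ vanishes on the dark fringes $\omega s=\pi,2\pi,\dots$ It is nonnegative, and it is positive at all large $q$, where $0<\omega s<\pi$. Hence $\tilde\Gamma^{*k}>0$ everywhere for $k\ge2$, and every dark fringe is filled at any $g>0$.

To obtain the pair correlations, we select the modes $h_{\mathbf q}=e^{i\mathbf q\cdot\mathbf r}\mathcal A(\mathbf r/D)$ with a real Schwartz aperture $\mathcal A$ of unit $L^2$ norm, and let $D\to\infty$ last. By Eq. (24), the required moments are those of $z_{\mathbf q}=\int h_{\mathbf q}^*e^{i\theta}$.

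The normal and anomalous covariances of $e^{i\theta}$ are $f_{\rm c}(e^{\Gamma}-1)$ and $f_{\rm c}(e^{-\Gamma}-1)$. For $\mathbf q\ne0$, this gives

$$\mathbb E|z_{\mathbf q}|^2=D^d[N_{\rm e}+N_{\rm o}+o(1)],\qquad\mathbb E\,z_{\mathbf q}z_{-\mathbf q}=D^d[N_{\rm e}-N_{\rm o}+o(1)].$$

The means and the other covariances of $z_{\pm\mathbf q}$ decay faster than any power of $D$. Higher cumulants of $e^{\pm i\theta}$ are finite sums over connected graphs with the bounded, integrable bonds $e^{\pm\Gamma}-1$. Those of $z_{\pm\mathbf q}$ are therefore $O(D^d)$, negligible compared to $D^{2d}$.

The normally ordered intensity correlation, divided by the mean intensities and with one subtracted, is then

$$g^{(2)}(\mathbf q,\mathbf q)=1,\qquad g^{(2)}(\mathbf q,-\mathbf q)=\Big[\frac{N_{\rm o}(\mathbf q)-N_{\rm e}(\mathbf q)}{N_{\rm o}(\mathbf q)+N_{\rm e}(\mathbf q)}\Big]^2<1.\tag{31}$$

For bright modes, the linearized theory makes these two peaks equal [2]. In the exact limit, odd and even numbers of kicks enter the pair amplitude with opposite signs, and the correlation between opposite wavevectors is always incomplete. A related loss of pairing is known at equilibrium, both in one-dimensional quasicondensates [17] and in experiments on strongly interacting atoms [18].

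## VI. Conclusions and outlooks

We have derived the response of a bright fluid of light to the quenches at the faces of a Kerr slab, for any strength of the interaction and with errors independent of the volume. The intensity and the current obey linear equations because the injected energy is too small to make their nonlinear terms matter. The field is the exponential of a Gaussian phase that can be large. As a result, the near-field prediction of Ref. [2] survives at strong coupling, while its far-field predictions are replaced with Eqs. (30) and (31). The same results hold for a dense atomic gas governed by Eq. (1).

The proof requires a smooth potential with a positive Fourier transform and many photons per interaction volume. It does not cover a strictly local interaction at fixed coupling, or photon blockade. We have not optimized the polynomial growth of the errors, and our bounds do not address the eventual thermalization. A natural next step is to follow the remainder $R$ over longer distances, in order to determine the lifetime of the plateau (27).
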